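# A short proof of the Banerjee–Krishnamoorthy formula for Eisenstein elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Krishnamoorthy expressed the Eisenstein elements of level $pq$ as explicit integral combinations of Manin symbols. We give a short proof from textbook facts. The coefficients are the jumps of a function on the triangles of the Farey tessellation, so the defining property of the Eisenstein element becomes a telescoping sum. The same argument gives one formula for all the coefficients, valid at every odd level.

## 1. Introduction

### 1.1 Notation

Let $N\mid M$ be positive integers, let $\mathbb H$ be the upper half-plane, and put $\Gamma=\Gamma_0(M)$. Set
$$G(z)=1-24\sum_{h\ge1}\sigma_1(h)e^{2\pi ihz},\qquad E_N(z)=NG(Nz)-G(z).$$
Then $E_N$ is a modular form of weight 2 for $\Gamma_0(N)$. Its periods on $Y_0(M)$ are integers, because $2\pi iE_N\,dz=d\log(\Delta(Nz)/\Delta(z))$.

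The intersection pairing
$$\circ:H_1(X_0(M),\text{cusps};\mathbb Z)\times H_1(Y_0(M);\mathbb Z)\to\mathbb Z$$
is perfect. We use the standard orientation: a crossing counts $+1$ when the second path crosses the first from right to left. The *Eisenstein element* $\mathcal E_N$ is the unique relative class such that
$$\mathcal E_N\circ\delta=\int_\delta E_N\,dz\qquad\text{for all }\delta\in H_1(Y_0(M);\mathbb Z).$$

We identify $\Gamma\backslash \mathrm{SL}_2(\mathbb Z)$ with $\mathbb P^1(\mathbb Z/M\mathbb Z)$ by $\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto(c:d)$. The *Manin symbol* $\xi(g)$ is the class of the geodesic from $g(0)$ to $g(\infty)$.

Let $((x))=x-\lfloor x\rfloor-\frac12$ for $x\notin\mathbb Z$, and $((x))=0$ for $x\in\mathbb Z$. For coprime $a,c$ with $c>0$, the Dedekind sum is
$$S(a/c)=S(a,c)=\sum_{h\bmod c}((h/c))\,((ah/c)).$$
As a function on $\mathbb Q$, it is odd and has period 1.

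### 1.2 The theorem

Let $M=pq$, with $p,q$ distinct odd primes, and let $N\in\{p,q,pq\}$. For $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma\cap\Gamma(2)$, put $\sigma=a+c$ and $t=b+d-a-c$. Then $t$ is even, and $\sigma$ is prime to $tN$ because $\sigma(d-c)-tc=1$. If $t\ne0$, define
$$P_N(\gamma)=\operatorname{sgn}(t)\Big[2S(\sigma,|t|N)-2S(\sigma,|t|)-S\big(\sigma,\tfrac{|t|N}2\big)+S\big(\sigma,\tfrac{|t|}2\big)\Big].$$

Let $\ell\in\{p,q\}$ and $k\in\mathbb Z$. Let $k'$ be whichever of $k$ and $k-M$ is odd, and put $m=k'\ell$. The equations
$$u_1(m+2)-2v_1M=1,\qquad u_2m-2v_2M/\ell=1$$
are both solvable in integers exactly when $(1+k\ell)^2\not\equiv1\pmod M$. In that case choose solutions and put
$$\gamma_1=\begin{pmatrix}1+4v_1M&-2u_1\\-4v_1(m+2)M&1+4v_1M\end{pmatrix},\qquad
\gamma_2=\begin{pmatrix}1+4v_2M/\ell&-2u_2\\-4v_2k'M&1+4v_2M/\ell\end{pmatrix}.$$

**Theorem A** (Banerjee–Krishnamoorthy [BK, Theorem 1]). *The rules*
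$$F_N(g)=\begin{cases}
2\big(S(r,N)-2S(r,2N)\big)& g=(r-1:r+1),\ \gcd(r,2N)=1,\\
P_N(\gamma_1)-P_N(\gamma_2)& g=(\pm(1+k\ell):1),\\
P_N(\gamma_2)-P_N(\gamma_1)& g=(1:\pm(1+k\ell)),\\
0& g=(\zeta:1),\ \zeta^2\equiv1 \pmod M
\end{cases}$$
*define a function $F_N:\mathbb P^1(\mathbb Z/pq\mathbb Z)\to\mathbb Z$, and $\mathcal E_N=\sum_gF_N(g)\,\xi(g)$.*

Our $\ell,k',u_1,v_1,u_2,v_2$ are the $x,s_k,l,s,l',s'$ of [BK]. We have made three clarifications to the statement in its arXiv version.

- That statement prints $F_{E_N}$ where $F_N$ is meant, as the last line of its proof shows.
- We make explicit the condition $\gcd(r,2N)=1$, under which $S(r,2N)$ is defined.
- The last rule in [BK] lists only $\zeta=\pm1$. For the other two square roots of 1, the matrix $\gamma_1$ does not exist, so no coefficient is defined there. We supply the value $0$.

### 1.3 Earlier proofs

Merel [M] found the formula at prime level, using an auxiliary $\Gamma(2)$-structure. Banerjee [B] treated level $p^2$.

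The proof of Theorem A in [BK] follows Merel's method. It constructs two auxiliary homology classes, one on $X_0(pq)$ with the points above $i$ and $e^{\pi i/3}$ removed, and one on the modular curve of $\Gamma_0(pq)\cap\Gamma(2)$. It computes both boundaries cusp by cusp from explicit coset representatives. It then compares the classes, using the fact that both annihilate holomorphic differentials. The duality theorems for the auxiliary homology groups, and the first rule for $F_N$, are quoted from Merel. Krishnamoorthy [K] applies this method to odd square-free levels.

Banerjee and Merel gave two more general approaches. In [BM1] they write down Eisenstein cycles for principal congruence subgroups of odd level. They verify that these are Hecke eigenvectors, using Merel's formulas for Hecke operators on Manin symbols, and then compute their boundaries. In [BM2] they treat finite-index subgroups of $\Gamma(2)$, using mixed homology groups, a Petersson product formula and Kloosterman zeta functions. To get Theorem A from either result, one must still descend to $\Gamma_0(pq)$, identify the class attached to $E_N$, and convert the coefficients into Dedekind sums.

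### 1.4 What is new

We check the definition of $\mathcal E_N$ directly on $\mathbb H$. The proof needs no auxiliary homology groups, boundary computations, lists of cosets or cusps, Hecke theory, or orthogonality to cusp forms. It also gives the following uniform statement.

**Theorem B.** *Let $M\ge1$ and let $N$ be any odd positive divisor of $M$. For coprime integers $c,d$, put*
$$e_\pm=\gcd(N,d\pm c),\qquad n=\frac N{e_+e_-},$$
*and choose an odd integer $r$ with*
$$r\,\frac{d-c}{e_-}\equiv\frac{d+c}{e_+}\pmod n.\tag{1}$$
*Then*
$$F(c:d)=2\big(S(r,n)-2S(r,2n)\big)=-\frac12\sum_{h=1}^{n-1}(-1)^{\lfloor rh/n\rfloor}\tag{2}$$
*is an integer that depends only on $(c:d)\in\mathbb P^1(\mathbb Z/M\mathbb Z)$, and $\mathcal E_N=\sum_gF(g)\,\xi(g)$.*

Here $e_+$ and $e_-$ are coprime, since they are odd and $\gcd(d+c,d-c)\mid2$. So $n$ is an integer. Both numbers $(d\pm c)/e_\pm$ are prime to $n$, so $r$ exists and is unique modulo $2n$.

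Several ingredients come from earlier work. The form $\omega_1$ below is, up to a constant, the real part of Merel's auxiliary differential, and integrating it from $g(1)$ to $g(-1)$ is his idea [M]. The decomposition of a path at the end of §5 is from [BK]. The link between Dedekind sums and the Farey tessellation is classical; see [KM]. The second equality in (2) is a known identity for Hardy sums [S], which we reprove.

The new step is to use the three conjugates of Merel's form together, one at each vertex of a Farey triangle (§3).

### 1.5 Classical inputs

Beyond §1.1, we use three facts about modular forms. For (C1) and (C2) see [DS, §§1.2, 3.5]. Fact (C3) is Dedekind's transformation law for $\log\eta$ [RG, Ch. 4].

**(C1)** The form $\big(G(z)-\frac3{\pi\operatorname{Im}z}\big)dz$ is invariant under $\mathrm{SL}_2(\mathbb Z)$.

**(C2)** There is no nonzero modular form of weight 2 for $\mathrm{SL}_2(\mathbb Z)$.

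**(C3)** Let $L=\frac{12}{\pi i}\log\eta$, the primitive of $G$ with $L(z)-z\to0$ as $\operatorname{Im}z\to\infty$. For $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z)$ with $c>0$, and with the principal logarithm,
$$L(gz)=L(z)+\frac{a+d}c-12S(a,c)+\frac6{\pi i}\log\frac{cz+d}i.$$

## 2. Three differential forms

In §§2–4, $N$ is any odd positive divisor of $M$. A *cusp* is a point of $\mathbb P^1(\mathbb Q)$, and integrals between cusps are taken along geodesics. Write $[h]$ for the map $z\mapsto hz$, and put
$$\mu=\frac{\operatorname{Re}dz}{4\pi\operatorname{Im}z},\qquad \alpha=\mu-\tfrac1{12}\operatorname{Re}(G\,dz).$$
By (C1), $\alpha$ is invariant under $\mathrm{SL}_2(\mathbb Z)$. The form $\mu$ is invariant under all maps $z\mapsto\lambda z+\nu$ with $\lambda>0$ and $\nu\in\mathbb R$. Hence
$$\alpha-[h]^*\alpha=\tfrac1{12}\operatorname{Re}(E_h\,dz)\qquad(h=1,2,\dots).\tag{3}$$

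We also have
$$\int_\infty^x\alpha=S(x)\qquad(x\in\mathbb Q).\tag{4}$$
To see this, write $x=a/c$, put $z=-d/c+iT$ in (C3), and let $T\to\infty$. The point $gz=x+i/(c^2T)$ descends vertically to $x$, and the last term of (C3) is purely imaginary. So $\operatorname{Re}L(gz)\to x-12S(x)$. At the top of the same vertical line, $\operatorname{Re}L\to x$. Since $\mu$ vanishes on vertical lines, (4) follows.

The *colour* of a cusp is its reduction in $\mathbb P^1(\mathbb F_2)=\{0,1,\infty\}$. The group $\mathrm{SL}_2(\mathbb Z)$ permutes the colours transitively, and the stabilizer of the colour $\infty$ is $\Gamma_0(2)$. Since $N$ is odd, $x$ and $Nx$ have the same colour.

The form
$$\alpha_\infty=2\alpha-[2]^*\alpha=\mu+\tfrac16\operatorname{Re}\big((G(2z)-G(z))\,dz\big)\tag{5}$$
is $\Gamma_0(2)$-invariant, by (3). So for each colour $j$ we can define $\alpha_j$ by requiring $g^*\alpha_j=\alpha_\infty$ whenever $g\in\mathrm{SL}_2(\mathbb Z)$ and $g(\infty)$ has colour $j$. Then
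$$g^*\alpha_{gj}=\alpha_j\qquad\text{for all }g\in\mathrm{SL}_2(\mathbb Z).\tag{6}$$
Our three forms are
$$\omega_j=\alpha_j-[N]^*\alpha_j\qquad(j=0,1,\infty).$$

**Lemma.**

*(a) $\omega_0+\omega_1+\omega_\infty=\frac14\operatorname{Re}(E_N\,dz)$.*

*(b) $\gamma^*\omega_{\gamma j}=\omega_j$ for all $\gamma\in\Gamma$.*

*(c) $\omega_j$ has a primitive $\phi_j$ on $\mathbb H$. At each cusp $x$ of colour $j$, this primitive has a finite limit $\phi_j(x)$, the same along all geodesics ending at $x$.*

*Proof.* (a) By (3), $\alpha_\infty-\alpha=\frac1{12}\operatorname{Re}(E_2\,dz)$, where $E_2=2G(2z)-G(z)$ is a modular form of weight 2 for $\Gamma_0(2)$. The sum of the three conjugates of $E_2$ under $\mathrm{SL}_2(\mathbb Z)$ has level 1, so it vanishes by (C2). Thus $\sum_j\alpha_j=3\alpha$. Now apply (3) with $h=N$.

(b) For $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ we have $[N]\gamma=\gamma'[N]$, where $\gamma'=\begin{pmatrix}a&Nb\\c/N&d\end{pmatrix}\equiv\gamma\pmod2$. Apply (6) to $\gamma$ and $\gamma'$.

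(c) Choose $g,g'\in\mathrm{SL}_2(\mathbb Z)$ with $g(\infty)=x$ and $g'(\infty)=Nx$. Then $B=g'^{-1}[N]g$ fixes $\infty$, so $B(z)=\lambda z+\nu$ with $\lambda>0$ and $\nu$ real. Both $x$ and $Nx$ have colour $j$, so
$$g^*\omega_j=\alpha_\infty-B^*\alpha_\infty.$$
When we substitute (5), the terms $\mu$ cancel. What remains is $\operatorname{Re}(\psi\,dz)$, where $\psi$ is holomorphic on $\mathbb H$ and decays exponentially as $\operatorname{Im}z\to\infty$, uniformly in $\operatorname{Re}z$. Such a form has a primitive, which has the same finite limit along all vertical lines. ∎

For cusps $x,y$ of the same colour $j$, put
$$I(x,y)=\phi_j(y)-\phi_j(x).$$
For $g\in\mathrm{SL}_2(\mathbb Z)$, the cusps $g(1)$ and $g(-1)$ have the same colour. We take
$$F(g)=2I\big(g(1),g(-1)\big)$$
as the definition of $F$, and show in §4 that it is given by (2).

## 3. The telescoping sum

The Farey tessellation of $\mathbb H$ consists of the $\mathrm{SL}_2(\mathbb Z)$-translates of the ideal triangle $(0,1,\infty)$. Each triangle $\tau$ has exactly one vertex $x_j$ of each colour $j$. Define
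$$f(\tau)=\phi_0(x_0)+\phi_1(x_1)+\phi_\infty(x_\infty).$$

Let $\gamma\in\Gamma$. By (b), each function $\phi_{\gamma j}\circ\gamma-\phi_j$ is constant on $\mathbb H$. By (c), it takes the same value at the cusps of colour $j$. We add these three constants in two ways: by evaluating them at the three vertices of $\tau$, and by evaluating them all at one point $z\in\mathbb H$. Using (a) and the fact that the periods of $E_N$ are real, we get
$$f(\gamma\tau)-f(\tau)=\int_z^{\gamma z}(\omega_0+\omega_1+\omega_\infty)=\frac14\int_z^{\gamma z}E_N\,dz.\tag{7}$$

Let $[g]$ denote the oriented edge from $g(0)$ to $g(\infty)$. The map $g\mapsto[g]$ is a bijection from $\mathrm{PSL}_2(\mathbb Z)$ to the set of oriented Farey edges. The triangle on the left of $[g]$ is $g(-1,0,\infty)$, and the one on its right is $g(0,1,\infty)$. They share two vertices, so
$$F(g)=2\big(f(\text{left of }[g])-f(\text{right of }[g])\big).\tag{8}$$
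By (7) and (8), $F(\gamma g)=F(g)$ for $\gamma\in\Gamma$. So $F$ is a function on $\mathbb P^1(\mathbb Z/M\mathbb Z)$. Reversing the edge in (8) gives
$$F(d:-c)=-F(c:d).\tag{9}$$

Let $\delta$ be a loop in $Y_0(M)$ that avoids the elliptic points and is transverse to the images of the Farey edges. Such loops generate $H_1(Y_0(M);\mathbb Z)$. Lift $\delta$ to a path $\tilde\delta$ from $z$ to $\gamma z$, where $\gamma\in\Gamma$ and $z$ lies inside a triangle. The lift passes through triangles $\tau_0,\tau_1,\dots,\tau_s=\gamma\tau_0$.

The crossings of $\delta$ with $\xi(g)$ correspond bijectively, with signs, to the crossings of $\tilde\delta$ with the edges $[g']$ for $g'\in\Gamma g/\{\pm1\}$. Therefore
$$\sum_{g\in\Gamma\backslash\mathrm{SL}_2(\mathbb Z)}F(g)\,\big(\xi(g)\circ\delta\big)=\sum_{g\in\mathrm{PSL}_2(\mathbb Z)}F(g)\,\big([g]\circ\tilde\delta\big).$$
Consider the step from $\tau_{i-1}$ to $\tau_i$. By (8), each of the two orientations of the edge crossed contributes $2(f(\tau_i)-f(\tau_{i-1}))$ to the right side. The sum telescopes, and (7) gives
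$$\sum_{g\in\Gamma\backslash\mathrm{SL}_2(\mathbb Z)}F(g)\,\big(\xi(g)\circ\delta\big)=4\big(f(\gamma\tau_0)-f(\tau_0)\big)=\int_\delta E_N\,dz.\tag{10}$$
This is the defining property of $\mathcal E_N$. It remains to compute $F$.

## 4. The coefficients: proof of Theorem B

For distinct cusps $x,y$ of the same colour $j$, put $K(x,y)=\int_x^y\alpha_j$. Let $\kappa$ be the odd function $\kappa(x)=2S(x)-S(2x)$. By (4), (5) and (6), the integral converges and
$$K(x,y)=\kappa(Ay)\qquad\text{for any }A\in\mathrm{SL}_2(\mathbb Z)\text{ with }Ax=\infty.\tag{11}$$
Since $[N]$ maps geodesics to geodesics,
$$I(x,y)=K(x,y)-K(Nx,Ny).\tag{12}$$

Let $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ and $x_\pm=g(\pm1)$. The cusps $Nx_\pm$ are represented by the primitive vectors
$$V_\pm=\frac1{e_\pm}\begin{pmatrix}N(b\pm a)\\ d\pm c\end{pmatrix},\qquad\text{with}\quad\det(V_-,V_+)=-2n.$$
Complete $V_-$ to a matrix $(V_-\ W)\in\mathrm{SL}_2(\mathbb Z)$. Then
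$$V_+=rV_--2nW$$
for some integer $r$. This $r$ is prime to $2n$ because $V_+$ is primitive. Comparing second coordinates shows that it satisfies (1).

By (11) with $A=(V_-\ W)^{-1}$,
$$K(Nx_-,Nx_+)=\kappa\Big(-\frac r{2n}\Big)=S(r,n)-2S(r,2n).$$
The case $N=1$ gives $K(x_-,x_+)=0$, since Dedekind sums with denominator 1 or 2 vanish. As $K$ is antisymmetric, (12) yields
$$F(g)=2I(x_+,x_-)=2\big(S(r,n)-2S(r,2n)\big).$$

For integrality, let $\epsilon(x)=2((x))-4((x/2))$. This equals $(-1)^{\lfloor x\rfloor}$ for $x\notin\mathbb Z$, and $0$ for $x\in\mathbb Z$. Using $((x))+((x+\frac12))=((2x))$, we obtain
$$2S(r,n)-4S(r,2n)=\sum_{h=0}^{2n-1}\Big(\!\Big(\frac h{2n}\Big)\!\Big)\,\epsilon\Big(\frac{rh}n\Big)=-\frac12\sum_{h=1}^{n-1}(-1)^{\lfloor rh/n\rfloor}.$$
In the last step we paired $h$ with $h+n$ for $0<h<n$. This increases the first factor by $\frac12$ and, since $r$ is odd, changes the sign of the second. The final sum has an even number of terms $\pm1$, so $F(g)\in\mathbb Z$.

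Thus $\sum_gF(g)\xi(g)$ is an integral class, and by (10) it equals $\mathcal E_N$. This proves Theorem B. ∎

## 5. Proof of Theorem A

Let $M=pq$. We show that the four rules cover every point and that the integer-valued function $F$ satisfies each of them. It follows that the rules are consistent and independent of all choices, and that $F_N=F$.

**The rules cover every point.** If $d^2-c^2$ is a unit modulo $M$, then $(c:d)=(r-1:r+1)$ for an odd $r\equiv(d+c)/(d-c)\pmod M$. Otherwise $c\equiv\pm d\not\equiv0$ modulo some $\ell\in\{p,q\}$. One of $c,d$ is also a unit modulo the other prime. Dividing by it puts the point under the second, third or fourth rule.

**The first and fourth rules.** Suppose $(c,d)\equiv\lambda(r-1,r+1)\pmod M$, with $\lambda$ a unit and $\gcd(r,2N)=1$. Then $d-c\equiv2\lambda$ and $d+c\equiv2\lambda r$. So $n=N$ and $r$ satisfies (1), and (2) is the first rule.

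If $(c,d)=(\zeta,1)$ with $\zeta^2\equiv1\pmod M$, then $n=1$, and (2) gives $0$.

**The second and third rules.** We need a symmetry of $I$ and an interpretation of $P_N$.

For $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$, the matrix $\bar g=\begin{pmatrix}a&-b\\-c&d\end{pmatrix}$ satisfies $\bar g(-z)=-g(z)$. Since $\kappa$ is odd, (11) gives $K(-x,-y)=-K(x,y)$. Hence
$$I(-y,-x)=I(x,y),\qquad\text{and in particular}\qquad F(-c:d)=F(c:d).\tag{13}$$

Next let $\gamma\in\Gamma\cap\Gamma(2)$ have $t\ne0$. We claim that
$$I(y,\gamma y)=P_N(\gamma)\qquad\text{for every cusp }y\text{ of colour }1.\tag{14}$$
The left side is the constant $\phi_1\circ\gamma-\phi_1$, so we may take $y=\gamma^{-1}(-1)=-1-t/\sigma$. The map $z\mapsto-1/(z+N)$ sends $-N$ to $\infty$ and $Ny$ to $\sigma/(Nt)$. So (11) gives $K(-N,Ny)=\kappa(\sigma/(Nt))$, and likewise $K(-1,y)=\kappa(\sigma/t)$. By (12),
$$I(y,-1)=\kappa\Big(\frac\sigma{Nt}\Big)-\kappa\Big(\frac\sigma t\Big)=P_N(\gamma),$$
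which proves (14).

Both $\gamma_1$ and $\gamma_2$ have the shape
$$\begin{pmatrix}1+4v&-2u\\-4vw&1+4v\end{pmatrix},\qquad uw-2v=1,\quad M\mid vw,$$
with $w=m+2$ and $w=m$ respectively. Such a matrix lies in $\Gamma\cap\Gamma(2)$ and sends $1/w$ to $-1/w$. It has $t=4vw-2u\ne0$, because $u$ is odd.

Put $y_1=1/(m+2)$ and $y_2=1/m$. These cusps have colour 1, and they are the images of $1$ and $-1$ under $\begin{pmatrix}1&0\\m+1&1\end{pmatrix}$. By (14) and (13),
$$\begin{aligned}
P_N(\gamma_1)-P_N(\gamma_2)&=I(y_1,-y_1)-I(y_2,-y_2)\\
&=I(y_1,y_2)+I(-y_2,-y_1)\\
&=2I(y_1,y_2)=F(m+1:1).
\end{aligned}$$
Since $m+1\equiv1+k\ell\pmod M$, this is the second rule with the plus sign. The minus sign follows from (13), and the third rule then follows from (9). This proves Theorem A. ∎

**Example.** Take $M=N=15$ and the point $(-2:1)$. In Theorem B we have $n=5$ and $r=-1$, so $F=2$. In Theorem A take $\ell=3$, $k=-1$, $(u_1,v_1)=(-1,0)$ and $(u_2,v_2)=(3,-1)$. Then
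$$\gamma_1=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\gamma_2=\begin{pmatrix}-19&-6\\-60&-19\end{pmatrix},\qquad P_{15}(\gamma_1)-P_{15}(\gamma_2)=\tfrac72-\tfrac32=2.$$
The individual values $P_N(\gamma_i)$ are called integers in [BK], but the example shows that they need not be. Their difference is always an integer, by §§4–5.
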